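\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{question}[theorem]{Question}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Zp}{\mathbb{Z}_{(p)}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\tlt}{\tilde t}
\DeclareMathOperator{\Hom}{Hom}

\title{The realization problem for the dot action on Hessenberg varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Tymoczko's dot action is an action of the symmetric group $S_n$ on the
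equivariant and ordinary cohomology of a regular semisimple Hessenberg variety.
We study whether it is induced by an action on a space.

For equivariant cohomology we answer this for all connected Hessenberg
varieties with $n\ge5$. The dot action comes from a continuous action
normalizing the compact torus only for the flag variety and the permutohedral
variety.

For ordinary cohomology we find an obstruction that does not involve the torus.
For almost all connected Hessenberg functions $h$, there is no $S_n$-space whose
cohomology ring is equivariantly isomorphic to that of the Hessenberg variety.
This holds, for instance, whenever $n\ge 6$, $h(1)<n$ and $h(k)\ge k+2$ for all
$k\le n-2$.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

In \cite{Ty}, Tymoczko defined a representation of the symmetric group on the
cohomology of a regular semisimple Hessenberg variety, by letting permutations
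act on its GKM graph. She called it the dot action. The definition does not use
an action on the variety, and our purpose is to decide when such an action
exists.

Let $h\colon[n]\to[n]$ be a \emph{Hessenberg function}, that is, a nondecreasing
function with $h(k)\ge k$. Let $s$ be a diagonal complex $n\times n$ matrix with
distinct eigenvalues. The \emph{regular semisimple Hessenberg variety} of
\cite{DPS} is
\[
X_h=\{F_1\subset\dots\subset F_n=\C^n:\ \dim F_k=k,\ sF_k\subset F_{h(k)}
\text{ for all }k\}.
\]
It is smooth and projective. It is connected exactly when $h(k)>k$ for all
$k<n$, and then we call $h$ \emph{connected}. The compact torus $T=(S^1)^n$ acts
on $X_h$. The dot action is an action of $S_n$ by ring automorphisms of
$H_T^*(X_h;\Z)$, which descends to $H^*(X_h;\Z)$.

The interest of this representation comes from its character. It is given by a
chromatic quasisymmetric function, as conjectured by Shareshian and Wachs
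\cite{SW} and proved by Brosnan and Chow \cite{BC} and by Guay-Paquet \cite{GP}.
By Hikita's proof of the Stanley--Stembridge conjecture \cite{Hi},
$H^*(X_h;\Q)$ is therefore a permutation representation. The same statement in
each degree has been announced in \cite{OAI}. The most direct explanation would
be an action of $S_n$ on $X_h$, or on a homotopy equivalent cell complex, which
permutes even-dimensional cells.

An action on the variety is known in two connected cases. For $h=(n,\dots,n)$ we
have the flag variety, on which permutation matrices act. For $h=(2,3,\dots,n,n)$
we have the permutohedral toric variety, on which $S_n$ acts through its fan
\cite{Pr}. In general a permutation matrix changes $s$, so it does not preserve
$X_h$. What survives is the monodromy of the family obtained by varying $s$, and
this monodromy is the dot action \cite{BC}. We are thus led to a realization
problem of Nielsen type.

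\begin{question}\label{q}
For which $h$ is the dot action induced by an action of $S_n$ on the space $X_h$?
\end{question}

We have not found this question stated as a formal conjecture, although the
absence of an evident action is often remarked on. The closest earlier results
that we know concern algebraic automorphisms. Jang, Kuroki, Masuda, Sato and Zeng
\cite{JKMSZ} study them through the automorphisms of the GKM graph. Brosnan,
Escobar, Hong, Lee, Lee, Mellit and Sommers \cite{BEHLLMS} study automorphisms
and moduli of Hessenberg varieties of codimension one. These methods do not
exclude continuous actions: the dot action does preserve the GKM graph, and the
homeomorphism type of $X_h$ does not depend on $s$.

\medskip

Our first result treats equivariant cohomology. For $S_n$ to act on
$H_T^*(X_h;\Z)$ and permute the equivariant parameters, the appropriate structure
is an action of $T\rtimes S_n$.

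\begin{theorem}[Section~\ref{s:torus}]\label{A}
Let $n\ge5$ and let $h$ be connected. The following are equivalent.
\begin{enumerate}
\item The action of $T$ on $X_h$ extends to a continuous action of
$T\rtimes S_n$ which induces the dot action on $H_T^*(X_h;\Z)$.
\item The same holds for the subgroup $T\rtimes\langle(1\,2)\rangle$.
\item $X_h$ is the flag variety or the permutohedral variety.
\end{enumerate}
\end{theorem}

To prove it, we attach signs to the fixed points of a hypothetical involution.
Submanifolds of complex dimension at most five impose linear equations over
$\F_2$ on these signs, and the equations have no solution.

Our second result treats ordinary cohomology. Here the action need not be
related to $T$, and it need not take place on $X_h$.

\begin{theorem}[Section~\ref{s:ordinary}]\label{B}
Let $h$ be connected with $h(1)<n$, and let $p$ be a prime with $p<n\le 2p-3$.
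Suppose that there is a set $J\subset[n]$ of $p+1$ consecutive integers such that
\begin{equation}\label{e:wide}
h(k)\ge k+2\quad\text{whenever }k,\,k+2\in J.
\end{equation}
Then there is no topological space $Y$ with an action of $S_n$ such that
\[
H^*(Y;\Zp)\cong H^*(X_h;\Zp)
\]
as graded rings with $S_n$-action.
\end{theorem}

Under these hypotheses, no action on $X_h$ or on a homotopy equivalent space
induces the dot action. Nor is there a fibration over $BS_n$ with fiber $X_h$ and
with the dot action as monodromy, because its pullback to $ES_n$ would be such a
space.

\begin{corollary}[Subsection~\ref{ss:cor}]\label{C}
The conclusion of Theorem~\ref{B} holds for some prime $p$
\begin{enumerate}
\item whenever $n\ge6$, $h(1)<n$, and $h(k)\ge k+2$ for all $k\le n-2$;
\item for a proportion of the connected Hessenberg functions on $[n]$ which tends
to $1$ as $n\to\infty$.
\end{enumerate}
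\end{corollary}

The proof uses Steenrod operations on the Borel construction. This way of
obstructing group actions goes back to Carlsson's counterexample to Steenrod's
problem on equivariant Moore spaces \cite{Ca}. In our situation the obstruction
lies in the ring structure. The elementary symmetric functions of the
tautological classes vanish in $H^*(X_h)$. We show that in the Borel construction
these relations can deform in only two ways. The condition $h(1)<n$ rules out
one deformation and \eqref{e:wide} rules out the other. If the relations do not
deform, then a $p$-cycle has to act trivially on cohomology, which it does not.

Question~\ref{q} is not answered in every case. For equivariant cohomology, two
connected functions remain, both with $n=4$ (Remark~\ref{r:small}). For ordinary
cohomology, we do not treat the functions for which no $p$ and $J$ as in
Theorem~\ref{B} exist.

\medskip

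Section~\ref{s:coh} contains the facts about $H^*(X_h)$ that we need, including a
family of linear functionals attached to paths in a graph.
Theorem~\ref{A} is proved in Section~\ref{s:torus}. Theorem~\ref{B} and
Corollary~\ref{C} are proved in Section~\ref{s:ordinary}, which does not depend
on Section~\ref{s:torus}.

\section{Cohomology of Hessenberg varieties}\label{s:coh}

We recall the GKM description of the dot action and record some relations among
tautological classes. We then construct functionals which detect nonzero classes
modulo a prime.

\subsection{GKM graphs and the dot action}
Let $G_h$ be the graph on $[n]$ with edges $\{k,l\}$ for $k<l\le h(k)$. We call
its vertices \emph{positions}, and we call the indices of the standard basis of
$\C^n$ \emph{letters}. A permutation $w$ places the letter $w(k)$ at the position
$k$. Every induced subgraph of $G_h$, with the induced order, is again the graph
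of a Hessenberg function.

The variety $X_h$ is paved by affine spaces, and its dimension $d$ is the number
of edges of $G_h$ \cite{DPS}. Its $T$-fixed points are the coordinate flags
$w\in S_n$. The tangent weights at $w$ are $x_{w(l)}-x_{w(k)}$ for the edges
$k<l$, where $H_T^*(\mathrm{pt};\Z)=\Z[x_1,\dots,x_n]$. Restriction to the fixed
points identifies $H_T^*(X_h;\Z)$ with the ring of functions
$f\colon S_n\to\Z[x_1,\dots,x_n]$ such that
\begin{equation}\label{e:gkm}
x_{w(k)}-x_{w(l)}\ \text{ divides }\ f(w)-f(w\cdot(k\,l))
\end{equation}
for all $w$ and all edges $\{k,l\}$. Moreover $H^*(X_h;\Z)$ is the quotient of
this ring by $(x_1,\dots,x_n)$; see \cite{Ty,AHM}. The \emph{dot action} is
\[
(\sigma\cdot f)(w)=\sigma\bigl(f(\sigma^{-1}w)\bigr).
\]
The classes $t_k=c_1^T(F_k/F_{k-1})$ are given by $t_k(w)=x_{w(k)}$, so they are
invariant. We use the same notation for their images in ordinary cohomology.

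\subsection{Tautological classes}
For a letter $a$, let $Z_a\subset X_h$ be the locus where $F_1$ is the $a$-th
coordinate line. As a scheme it is the Hessenberg variety of the graph
$G_h\setminus\{1\}$, so it is smooth of codimension $h(1)-1$. The matrix $s$
induces an invariant section of $\Hom(F_1,F_{h(1)}/F_1)$, whose zero scheme is
the disjoint union of the $Z_a$. Hence, as in \cite{AHM},
\begin{equation}\label{e:Z}
\sum_{a=1}^n[Z_a]=\prod_{k=2}^{h(1)}(t_k-t_1).
\end{equation}
The function $[Z_a]$ agrees with the right side when $w(1)=a$ and vanishes
otherwise. In particular $\sigma\cdot[Z_a]=[Z_{\sigma(a)}]$. Passing to
annihilators gives the analogue of \eqref{e:Z} for the last position. There the
loci are those where $F_{n-1}$ is a coordinate hyperplane, and the product runs
over the neighbors of $n$.

The following facts are known; compare \cite{AHHM}.

\begin{lemma}\label{l:rel}
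Let $h$ be connected. In $H^*(X_h;\Z)$ the following hold.
\begin{enumerate}
\item The elementary symmetric functions $e_k(t_1,\dots,t_n)$ vanish for $k\ge1$.
\item $t_1\prod_{k=2}^{h(1)}(t_1-t_k)=0$.
\item $H^2(X_h;\Z)^{S_n}$ is spanned by $t_1,\dots,t_n$.
\end{enumerate}
\end{lemma}

\begin{proof}
Part (1) holds because $e_k(t)=e_k(x)$ equivariantly. Part (2) follows from
\eqref{e:Z}, since $F_1$ is trivial on each $Z_a$.

An invariant equivariant class satisfies $f(w)=w(f(\mathrm{id}))$, so it is a
polynomial in the $t_k$. By averaging, every invariant class in $H^2(X_h;\Z)$ has
the form $\sum a_kt_k$ with $a_k\in\Q$, and we may take $a_n=0$. Its degree on
the invariant curve joining $\mathrm{id}$ to $(k\ k{+}1)$ is
$\pm(a_k-a_{k+1})$. Thus all the $a_k$ are integers.
\end{proof}

\subsection{Functionals attached to paths}
The next construction is a version, for GKM classes, of Postnikov's divided
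symmetrization \cite{Po}.

\begin{definition}
Let $\pi=(k_0,\dots,k_r)$ be a path in $G_h$ with distinct vertices, and let $L$
be a set of $r+1$ letters. Fix a placement of the other letters at the other
positions. Let $\Omega\subset S_n$ be the set of its $(r+1)!$ extensions. For
$f\in H_T^*(X_h;\Z)$ put
\[
\langle f\rangle_{\pi,L}=\sum_{w\in\Omega}
\frac{f(w)}{\prod_{j=1}^r(x_{w(k_{j-1})}-x_{w(k_j)})}.
\]
\end{definition}

We will use the identity
\begin{equation}\label{e:chain}
\sum_{\sigma\in S_m}\frac{1}{(z-y_{\sigma(1)})(y_{\sigma(1)}-y_{\sigma(2)})\cdots
(y_{\sigma(m-1)}-y_{\sigma(m)})}=\prod_{i=1}^m\frac1{z-y_i},
\end{equation}
which follows by induction from the partial fraction expansion of the right side.
For a prime $p\le n$, let $\gamma=(1\,2\,\cdots\,p)$ and $C=\langle\gamma\rangle$.

\begin{lemma}\label{l:path}
The following hold.
\begin{enumerate}
\item $\langle\,\cdot\,\rangle_{\pi,L}$ induces a homomorphism
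$H^{2r}(X_h;\Z)\to\Z$. It is invariant under the dot action of the permutations
of $L$.
\item $\langle t_{k_j}^r\rangle_{\pi,L}=(-1)^j\binom rj$ for $0\le j\le r$.
\item Suppose that $r=p-1$ and $L=[p]$. If $k,l$ lie on $\pi$ and
$g\in H^{2r-2}(X_h;\F_p)$ is $C$-invariant, then
$\langle(t_k-t_l)g\rangle_{\pi,L}=0$ in $\F_p$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) The term indexed by $w$ has a pole along $x_a=x_b$ only if $w$ places $a,b$
at the two ends of an edge of $\pi$, and the pole is then at most simple.
Exchanging these two letters gives a term with the opposite residue, by
\eqref{e:gkm}. So the sum is a polynomial, and it has integer coefficients by
Gauss's lemma. The map is linear over $\Z[x_1,\dots,x_n]$ and lowers the
polynomial degree by $r$. It therefore descends to $H^{2r}(X_h;\Z)$. Finally
$\langle\sigma\cdot f\rangle_{\pi,L}=\sigma\langle f\rangle_{\pi,L}$ for
permutations $\sigma$ of $L$.

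(2) Fix the letter $a$ at $k_j$ and the set of letters preceding it. Applying
\eqref{e:chain} on both sides of $k_j$, we obtain
\[
\langle t_{k_j}^r\rangle_{\pi,L}
=(-1)^j\binom rj\sum_{a\in L}\frac{x_a^r}{\prod_{b\in L\setminus\{a\}}(x_a-x_b)}
=(-1)^j\binom rj.
\]

(3) By telescoping we may assume $(k,l)=(k_{j-1},k_j)$. The factor $t_k-t_l$
cancels one denominator. Grouping the terms according to
$I=w(\{k_0,\dots,k_{j-1}\})$, we get
\[
\langle(t_k-t_l)g\rangle_{\pi,L}=\sum_{I\subset[p],\ |I|=j}\langle g\rangle_I .
\]
The argument of (1) shows that each $\langle\,\cdot\,\rangle_I$ is an integral
functional on $H^{2r-2}(X_h;\Z)$, and that
$\langle\gamma\cdot g\rangle_{\gamma I}=\langle g\rangle_I$. As $0<j<p$, the
group $C$ permutes the sets $I$ freely. So the sum vanishes modulo $p$.
\end{proof}

\begin{corollary}\label{c:classes}
Let $h$ be connected.
\begin{enumerate}
\item $H^{2d}(X_h;\Z)$ is generated by an integral polynomial $f_0$ of degree $d$
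in $t_1,\dots,t_n$.
\item If $h(1)<n$, then $[Z_1]\ne[Z_2]$ in $H^*(X_h;\F_p)$ for every prime $p$.
\end{enumerate}
\end{corollary}

\begin{proof}
(1) Take $f_0=t_1^{n-1}\prod_{k+2\le l\le h(k)}(t_k-t_l)$ and $\pi=(1,\dots,n)$.
The localization formula gives
$\int_{X_h}f_0=\pm\langle t_1^{n-1}\rangle_{\pi,[n]}=\pm1$.

(2) Take $\pi=(1,\dots,h(1))$, and choose $L$ containing $1$ but not $2$. Then
$\langle[Z_1]\rangle_{\pi,L}=\pm1$ by \eqref{e:chain}, whereas
$\langle[Z_2]\rangle_{\pi,L}=0$.
\end{proof}

\section{Actions normalizing the torus}\label{s:torus}

The goal of this section is Theorem~\ref{A}. In the first two subsections we
assume that $T\rtimes\langle(1\,2)\rangle$ acts continuously on $X_h$, extending
the action of $T$ and inducing the dot action. We write $\tau$ for the resulting
involution of $X_h$. It fixes the classes $t_k$. It sends the $T$-fixed point $w$
to $(1\,2)w$, as one sees from the equivariant classes of these points.

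\subsection{Invariant submanifolds and signs}

\begin{definition}
Partition the letters into blocks, with $1$ and $2$ in the same block. Partition
the positions into sets $J_B$ indexed by the blocks, such that $|J_B|=|B|$ and
each $J_B$ induces a connected subgraph. The associated \emph{piece} consists of
the flags in $X_h$ which are compatible with $\C^n=\bigoplus_B\C^B$ and whose
part in $\C^B$ jumps at the positions $J_B$. If only one block has more than one
element, and its set of positions is $J$, we speak of a \emph{piece on $J$}.
\end{definition}

A piece is the product of the Hessenberg varieties of the graphs induced on the
$J_B$. It is a connected component of the fixed locus of the subtorus of elements
that are constant on each block. This subtorus commutes with $\tau$, and the
$T$-fixed points of the piece are permuted by $\tau$. Hence every piece is
$\tau$-stable. On it we have $\sum_{k\in J_B}t_k=0$ in ordinary cohomology, for
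each block $B$.

Let $D\subset T$ be generated by the sign changes of the letters $3,\dots,n$, and
let $E=D\times\langle\tau\rangle$. The locus $X_h^D$ consists of the pieces on
edges of $G_h$, which are spheres, and of isolated points which are not fixed by
$\tau$. On a sphere on the edge $\{k,l\}$, the classes $t_k$ and $t_l$ have
degree $\pm1$. So $\tau$ preserves the orientation of the sphere, and it
exchanges the two $T$-fixed points. It is therefore conjugate to a half-turn, by
Ker\'ekj\'art\'o's theorem \cite{CK}. Thus $X_h^E$ consists of two points on each
sphere.

Let $\theta,\chi_3,\dots,\chi_n$ be the basis of
$H^2(BE;\Z)=\Hom(E,\{\pm1\})$ dual to $\tau$ and the sign changes. Put
$\chi_1=\chi_2=0$. We use the same names for the images in the polynomial ring
$R=H^*(BE;\F_2)$. The images of the basis elements are the squares of a system of
variables of $R$.

Each $t_k$ lifts to a class in
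$H^2_{T\rtimes\langle\tau\rangle}(X_h;\Z)$, because it is $\tau$-invariant,
$H^1_T(X_h;\Z)=0$, and $H^3(\Z/2;\Z)=0$. Let $\tlt_k$ be the restriction of such
a lift to $E$. If $\xi\in X_h^E$ has the letter $i$ at the position $k$, then
\[
\tlt_k(\xi)=\chi_i+\varepsilon_k(\xi)\,\theta
\qquad\text{for some }\varepsilon_k(\xi)\in\F_2.
\]
Here we do not distinguish the letters $1$ and $2$.

From now on, cohomology in this section has coefficients in $\F_2$. Let $Y$ be a
piece. Since $Y$ is connected and has no odd cohomology, the Serre spectral
sequence gives the following two facts.
\begin{enumerate}
\item[(a)] A class in $H^2_E(Y)$ which vanishes in $H^2(Y)$ comes from $R^2$.
\item[(b)] Suppose that the $t_k$ span $H^2(Y)$. Then a class in $H^4_E(Y)$ which
vanishes in $H^4(Y)$ has the form $\sum_k\alpha_k\tlt_k+\beta$, with
$\alpha_k\in R^2$ and $\beta\in R^4$.
\end{enumerate}
An $E$-stable closed submanifold $Z\subset Y$ of pure codimension has a class
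$[Z]\in H_E^*(Y)$, even though the action is only continuous. Indeed, its Thom
class is invariant and lies in the lowest nonzero degree of
$H^*(Y,Y\setminus Z)$, so it has a unique equivariant lift. The class $[Z]$
vanishes at the fixed points outside $Z$.

\begin{lemma}\label{l:signs}
The signs $\varepsilon_k$ have the following properties.
\begin{enumerate}
\item On the $E$-fixed points of a piece, $\sum_{k\in J_B}\varepsilon_k$ is
constant for each block $B$.
\item Between the two $E$-fixed points of a sphere on the edge $\{k,l\}$, both
$\varepsilon_k$ and $\varepsilon_l$ change.
\item A piece on a triangle contains three spheres, one on each edge $\{k,l\}$.
The three corresponding constants $\varepsilon_k+\varepsilon_l$ have sum $1$.
\end{enumerate}
\end{lemma}

\begin{proof}
Part (1) follows from (a). For (2), note that an equivariant line bundle of odd
degree on a sphere has opposite signs at the two fixed points of a half-turn.

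For (3), the piece is the flag variety of $\C^3$. By (b), the second elementary
symmetric function of its three classes $\tlt_k$ equals
$\sum\alpha_k\tlt_k+\beta$. Compare the values at the two fixed points of the
sphere on $\{k,l\}$. By (1) and (2) we get
\[
(\varepsilon_k+\varepsilon_l+1)\,\theta^2=(\alpha_k+\alpha_l)\,\theta .
\]
The right sides add up to zero over the three edges.
\end{proof}

\subsection{Graphs with four vertices}
Apart from the path and the complete graph, there are two connected graphs $G_h$
on four vertices. The \emph{diamond} comes from $(3,4,4,4)$. The \emph{paw}, a
triangle with a pendant edge, comes from $(2,4,4,4)$ and from $(3,3,4,4)$.

Let $Y$ be a piece on a set $J$ which induces a diamond or a paw. Let its letters
be $1,2,i,j$. For $k\in J$, let $\eta(k,i)$ be the value of $\varepsilon_k$ at the
points of $Y^E$ which have the letter $i$ at $k$, and define $\eta(k,j)$ in the
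same way. If $J\setminus\{k\}$ is connected, these points lie in one piece on
$J\setminus\{k\}$. Otherwise $k$ is the vertex of degree three in a paw, and they
lie on one sphere. So $\eta$ is well defined by Lemma~\ref{l:signs}(1). Let $S$
be the constant value of $\sum_{k\in J}\varepsilon_k$ on $Y^E$.

\begin{proposition}\label{p:diamond}
The graph $G_h$ has no induced diamond.
\end{proposition}

\begin{proof}
Suppose that $J$ induces a diamond. Number its positions $1,2,3,4$, so that
$\{1,4\}$ is the missing edge. If an edge $\{k,l\}$ has an edge as its
complement, then $Y$ contains a piece $\PP^1\times\PP^1$ with the block $\{i,j\}$
at $\{k,l\}$. Lemma~\ref{l:signs}(1) gives
$\eta(k,i)+\eta(l,j)=\eta(k,j)+\eta(l,i)$. Applying this to $\{1,2\}$, $\{1,3\}$
and $\{3,4\}$, we see that $\eta_0=\eta(k,i)+\eta(k,j)$ does not depend on $k$.

By adding multiples of $\theta$ to the $\tlt_k$, we may assume that $\eta(k,i)=0$
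for all $k$. On every sphere of $Y$ the constant $\varepsilon_k+\varepsilon_l$ is
then $S+\eta_0$. It equals $1$ by Lemma~\ref{l:signs}(3). Put $a=\chi_i$ and
$b=\chi_j+\eta_0\theta$. The values of $(\tlt_1,\dots,\tlt_4)$ now identify $Y^E$
with the set of arrangements of $0,\theta,a,b$ in which $0$ and $\theta$ occupy
an edge.

Consider the loci $Z_1,Z_2,Z_i,Z_j\subset Y$ of \eqref{e:Z}. Each is a connected
component of the fixed locus of a coordinate circle. The involution $\tau$
exchanges $Z_1$ and $Z_2$ and preserves the other two. In particular
$Z_1\cup Z_2$ has no $E$-fixed point. Define
\[
g=(\tlt_1+\tlt_2)(\tlt_1+\tlt_3)+\theta(\tlt_2+\tlt_3+\theta)
+[Z_1\cup Z_2]+[Z_i]+[Z_j]\in H^4_E(Y).
\]
By \eqref{e:Z}, $g$ vanishes in $H^4(Y)$. The variety $Y$ is a $\PP^1$-bundle
over a smooth intersection of two divisors of bidegree $(1,1)$ in
$\PP^3\times\PP^3$. So the $t_k$ span $H^2(Y)$, by the Lefschetz hyperplane
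theorem. By (b), we have $g=\sum\alpha_k\tlt_k+\beta$.

By direct substitution, $g$ vanishes at the eight fixed points whose first entry
is $0$ or $\theta$. Comparing $(0,\theta,a,b)$ with $(\theta,0,a,b)$ and with
$(0,\theta,b,a)$ gives $\alpha_1=\alpha_2$ and $\alpha_3=\alpha_4$. Comparing
$(0,a,\theta,b)$ with $(\theta,a,0,b)$ gives $\alpha_1=\alpha_3$. Hence $g$ is
constant on $Y^E$, and so it is zero there. At $\xi=(b,a,0,\theta)$ this says
\begin{equation}\label{e:diamond}
[Z_j](\xi)=(a+b)b+\theta(a+\theta).
\end{equation}

On the other hand, $\xi$ and $\xi'=(a,b,0,\theta)$ lie in one piece
$\PP^1\times\PP^1$. By the Leray--Hirsch theorem, the equivariant cohomology of
this piece is generated over $R$ by the $\tlt_k$. So the values of any class at
$\xi$ and $\xi'$ are congruent modulo $a+b$. We have $[Z_j](\xi')=0$, while
\eqref{e:diamond} is not divisible by $a+b$. This is a contradiction.
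\end{proof}

\begin{proposition}\label{p:paw}
Suppose that $J$ induces a paw, with triangle $\{c,v,v'\}$ and pendant edge
$\{z,c\}$. Then
\[
\eta(z,i)+\eta(z,j)+\eta(v,i)+\eta(v,j)=1 .
\]
\end{proposition}

\begin{proof}
The position $z$ is the first or the last in $J$. Let $Z_a\subset Y$ be the
divisor on which the letter $a$ is at $z$. By (a) and by \eqref{e:Z}, or its
analogue for the last position, there is $\kappa\in R^2$ with
\begin{equation}\label{e:paw}
\tlt_z+\tlt_c=[Z_1\cup Z_2]+[Z_i]+[Z_j]+\kappa .
\end{equation}
Evaluating at a fixed point with $i$ at $v$ and $j$ at $v'$ gives
\[
\kappa=\bigl(S+\eta(v,i)+\eta(v',j)\bigr)\theta .
\]

Let $\Sigma\cong\PP^1\times\PP^1$ be the piece with $\{i,j\}$ at $\{z,c\}$. Choose
$\xi,\xi'\in\Sigma^E$ such that $\xi$ has $j$ at $z$ and $\xi'$ has $i$ at $z$.
The divisor $Z_j$ meets $\Sigma$ transversally in the sphere through $\xi$, whose
class in $H^2(\Sigma)$ is $t_c$. Since $[Z_j](\xi')=0$, fact (a) gives
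$[Z_j](\xi)=\tlt_c(\xi)+\tlt_c(\xi')$. Evaluating \eqref{e:paw} at $\xi$, we find
\[
\kappa=\tlt_z(\xi)+\tlt_c(\xi')=\bigl(\eta(z,j)+\eta(c,j)\bigr)\theta .
\]
The two expressions for $\kappa$ give
\[
S+\eta(v,i)+\eta(v',j)+\eta(z,j)+\eta(c,j)=0.
\]
Finally, $Z_i$ is a piece on the triangle, and Lemma~\ref{l:signs}(3) reads
\[
S+\eta(z,i)+\eta(c,j)+\eta(v,j)+\eta(v',j)=1 .
\]
Adding the last two equations proves the claim.
\end{proof}

\subsection{The classification}

\begin{proof}[Proof of Theorem~\ref{A}]
The implication (1)$\Rightarrow$(2) is clear. For (3)$\Rightarrow$(1), use
permutation matrices on the flag variety, and the symmetries of the fan of Weyl
chambers on the permutohedral variety. In both cases $\sigma$ acts on $T$ by
permuting coordinates and sends the fixed point $w$ to $\sigma w$. Hence it
induces the dot action.

Assume (2), and suppose that $G_h$ is neither a path nor complete. Then it has a
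maximal clique with at least three vertices. By connectedness, some vertex $z$
outside this clique is adjacent to a vertex $c$ of the clique. By maximality, $z$
is not adjacent to some other vertex $v$ of the clique. Let $v'$ be a third
vertex of the clique. By Proposition~\ref{p:diamond}, $J=\{z,c,v,v'\}$ induces a
paw.

Since $n\ge5$, there is a position $y\notin J$ with a neighbor in $J$. Fix a
placement of the letters $6,\dots,n$ outside $J\cup\{y\}$. For
$m\in\{3,4,5\}$, let $Y_m$ be the piece on $J$ with the letter $m$ at $y$, and
let $\eta_m$ be its function $\eta$. Put
\[
\Xi(k)=\sum_{\substack{m,i\in\{3,4,5\}\\ m\ne i}}\eta_m(k,i).
\]
Adding the equations of Proposition~\ref{p:paw} for $Y_3,Y_4,Y_5$ gives
\begin{equation}\label{e:odd}
\Xi(z)+\Xi(v)=1.
\end{equation}

We claim that $\Xi(k)=0$ for $k\in\{z,v\}$. Note that $J\setminus\{k\}$ is
connected. If $y$ has a neighbor in $J\setminus\{k\}$, then there is a piece on
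$(J\setminus\{k\})\cup\{y\}$ with $i$ at $k$. So $\eta_m(k,i)$ does not depend on
$m$, and each term of $\Xi(k)$ occurs twice.

Otherwise $y$ is adjacent to $k$. Let $\zeta_m$ be the constant value of
$\varepsilon_y$ on $Y_m^E$. Apply Lemma~\ref{l:signs}(1) to the piece with the
block $\{m,i\}$ at $\{y,k\}$ and the other three letters at $J\setminus\{k\}$.
It gives
\[
\eta_m(k,i)+\eta_i(k,m)=\zeta_m+\zeta_i .
\]
The right sides add up to zero over the three pairs $\{m,i\}$. This proves the
claim, which contradicts \eqref{e:odd}.
\end{proof}

\begin{remark}\label{r:small}
For $n\le3$, every connected $X_h$ is a flag variety or a permutohedral variety.
For $n=4$, Proposition~\ref{p:diamond} excludes $(3,4,4,4)$. We do not know
whether condition (1) holds for $(2,4,4,4)$ and $(3,3,4,4)$.
\end{remark}

\section{Actions on arbitrary spaces}\label{s:ordinary}

We now prove Theorem~\ref{B}. Throughout this section, $p$ is a prime with
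$p<n\le2p-3$. Thus $p\ge5$, and $C=\langle\gamma\rangle$ is a Sylow $p$-subgroup
of $S_n$. We first control the cohomology of $S_n$ with coefficients in
$H^*(X_h;\Zp)$. We then study the Borel construction of a hypothetical
$S_n$-space.

\subsection{Group cohomology}
Recall that
\[
H^*(S_n;\Zp)=\Zp[U]/(pU),\qquad \deg U=2p-2.
\]
Here $U$ restricts to $u^{p-1}$, where $u$ generates $H^2(C;\Zp)$. Restriction to
$C$ is injective modulo $p$, so the first Steenrod power satisfies $P^1U=-U^2$.

\begin{proposition}\label{p:group}
For every Hessenberg function $h$ and every $j$, the $\Zp[U]$-module
$H^*(S_n;H^{2j}(X_h;\Zp))$ is generated in degree zero.
\end{proposition}

We deduce this from the modular law. Its proof by a blowup is taken from the work
of Kiem and Lee \cite{KL}; see also \cite{PS}.

Consider triples of Hessenberg functions $h_0,h_1,h_2$ which differ only at one
position $k$, where $h_0(k)+1=h_1(k)=h_2(k)-1=l$, and which satisfy
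\[
h_1(k-1)<l<h_1(k+1)\quad\text{and}\quad h_1(l)=h_1(l+1).
\]
Here $h_1(0)=0$. Consider also the triples obtained from these by reversing the
order of the vertices of the graphs. A function $\Phi$ from Hessenberg functions
to $\Q(q)$ satisfies the \emph{modular law} if
\[
(1+q)\Phi(h_1)=q\Phi(h_0)+\Phi(h_2)
\]
for all these triples. By a theorem of Abreu and Nigro \cite[Theorem~1.2]{AN},
such a function is determined by its values on the $h$ for which $G_h$ is a
disjoint union of complete graphs.

\begin{proof}[Proof of Proposition~\ref{p:group}]
Fix $i>0$. For a finitely generated $\Zp[S_n]$-module $M$, let $\delta(M)$ be the
length of the finite group
\[
H^i(S_n;M)\big/\,U\cdot H^{i-2p+2}(S_n;M).
\]
This is additive on direct sums. We must show that
$\Phi(h)=\sum_j\delta(H^{2j}(X_h;\Zp))\,q^j$ is zero.

Take a triple of the first kind and forget $F_l$. This presents $X_{h_0}$ and
$X_{h_2}$ as $\PP^1$-bundles over smooth varieties
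$\overline X_0\subset\overline X_2$. The subvariety $\overline X_0$ has
codimension two. It is the zero scheme of the map
$F_k/F_{k-1}\to F_{l+1}/F_{l-1}$ induced by $s$. A point of $X_{h_1}$ is a point
of $\overline X_2$ together with a line $F_l/F_{l-1}$ containing the image of
this map. So $X_{h_1}$ is the blowup of $\overline X_2$ along $\overline X_0$.
With integer coefficients we obtain
\begin{align*}
H^{2j}(X_{h_1})&\cong H^{2j}(\overline X_2)\oplus H^{2j-2}(\overline X_0),\\
H^{2j}(X_{h_r})&\cong H^{2j}(\overline X_r)\oplus H^{2j-2}(\overline X_r)
\qquad(r=0,2).
\end{align*}
These constructions work in families over the space of regular semisimple
matrices, so the isomorphisms commute with monodromy. By \cite{BC}, monodromy is
the dot action on $H^*(X_h;\C)$, and hence on the lattice $H^*(X_h;\Z)$. Triples
of the second kind are treated by passing to annihilators. Thus $\Phi$ satisfies
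the modular law.

If $G_h$ is a disjoint union of complete graphs, then $X_h$ is a disjoint union
of products of flag varieties. Each $H^{2j}(X_h;\Zp)$ is then a sum of copies of
$\Zp[S_n/S_\alpha]$ for a Young subgroup $S_\alpha$. By Shapiro's lemma, the
cohomology of this module is $H^*(S_\alpha;\Zp)$. It vanishes in positive degrees
if all parts of $\alpha$ are less than $p$. Otherwise exactly one part is at
least $p$, and restriction from $S_n$ is an isomorphism. In both cases
$\Phi(h)=0$. The theorem of Abreu and Nigro now gives $\Phi=0$.
\end{proof}

\subsection{The Borel construction}
Let $h$ be connected. Suppose that $Y$ is an $S_n$-space whose cohomology ring
$H=H^*(Y;\Zp)$ is equivariantly identified with $H^*(X_h;\Zp)$. Since $H$ is
torsion-free, $H^*(Y;\F_p)=H/pH$. Put
\[
\cA=H^*_{S_n}(Y;\Zp),\qquad A=\cA/p\cA .
\]
We write $\bar x$ for the restriction to $Y$ of an element $x$ of $\cA$ or $A$.

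\begin{lemma}\label{l:borel}
The ring $A$ is the even part of $H^*_{S_n}(Y;\F_p)$, and so it carries the
derivation $P^1$. Moreover:
\begin{enumerate}
\item The kernel of $A\to H/pH$ is $UA$.
\item The classes $t_k$ lift uniquely to $A^2$, and their lifts span $A^2$.
\item If $x\in A$ is homogeneous and $Ux\in U^2A$, then every $C$-invariant
linear functional on $H/pH$ vanishes on $\bar x$.
\end{enumerate}
\end{lemma}

\begin{proof}
By Proposition~\ref{p:group}, the spectral sequence
$H^i(S_n;H^j)\Rightarrow\cA^{i+j}$ is concentrated in even degrees. So it
degenerates and $\cA$ is even, which gives the first assertion. It also follows
that $\cA\to H^{S_n}$ is surjective. Its kernel is $U\cA$, because every entry
with $i>0$ consists of multiples of $U$. As $H^{S_n}\cap pH=pH^{S_n}$, we obtain
(1). Part (2) then follows from Lemma~\ref{l:rel}(3), since $\deg U>2$.

For (3), lift $x$ to $\cA$ and write $Ux-U^2y=pz$. Then $p\bar z=0$, so
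$\bar z=0$. Hence $z\in U\cA$ and $pz=0$. Looking at the column $i=2p-2$ of the
spectral sequence, we find that $U\cdot\bar x=0$ in $H^{2p-2}(S_n;H)$.
Restricting to $C$ gives $u^{p-1}\cdot\bar x=0$. By the periodicity of the
cohomology of $C$, this means
\[
\bar x\in(1+\gamma+\dots+\gamma^{p-1})H .
\]
A $C$-invariant functional with values in $\F_p$ vanishes on such an element.
\end{proof}

We keep the notation $t_k$ for the lifts. Let $e_k,\psi_k\in A$ be their
elementary symmetric functions and power sums. Put $m=n-p$, so that
$1\le m\le p-3$.

\begin{proposition}\label{p:deform}
There are $a\in\F_p$ and $\lambda\in A^2$ such that, in $A[z]$,
\[
\prod_{k=1}^n(z-t_k)=z^n+aUz^{m+1}-U\lambda z^m .
\]
\end{proposition}

\begin{proof}
By Lemmas~\ref{l:rel}(1) and~\ref{l:borel}(1), we have $e_k\in UA$ for $k\ge1$.
For degree reasons,
\[
e_1=\dots=e_{p-2}=0,\qquad e_{p-1}=aU,\qquad e_p=U\lambda .
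\]
Newton's identities give $\psi_k=0$ for $1\le k\le p-2$. Since $P^1t_k=t_k^p$, we
have $P^1\psi_k=k\psi_{k+p-1}$. Hence $\psi_k=0$ also for $p\le k\le2p-3$. For
$p<k\le n$, Newton's identity therefore reduces to
\[
ke_k=\pm\, e_{k-p+1}\psi_{p-1}.
\]
The right side vanishes because $2\le k-p+1\le p-2$. As $k$ is prime to $p$, we
get $e_k=0$.
\end{proof}

\subsection{Three constraints}
We keep the notation of Proposition~\ref{p:deform}.

\begin{proposition}\label{p:a}
If $h(1)<n$, then $a=0$.
\end{proposition}

\begin{proof}
The polynomial $Q(z)=\prod_k(z-t_k)$ satisfies $zQ'(z)-mQ(z)=aUz^{m+1}$ in
characteristic $p$. Substituting $z=t_1$ gives
\[
t_1\prod_{k=2}^n(t_1-t_k)=aUt_1^{m+1}.
\]
By Lemmas~\ref{l:rel}(2) and~\ref{l:borel}(1), there is a homogeneous $\mu\in A$
with $t_1\prod_{k=2}^{h(1)}(t_1-t_k)=U\mu$. Multiplying by $t_1^{p-m-2}$, we find
that $Ux=0$ for
\[
x=at_1^{p-1}-\mu\,t_1^{p-m-2}\prod_{k>h(1)}(t_1-t_k).
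\]

Choose a path $\pi$ with $p$ vertices which starts at $1$ and contains $h(1)+1$.
If $h(1)<p$, take $(1,2,\dots,p)$. Otherwise take $(1,\dots,p-2,h(1),h(1)+1)$.
The functional $\langle\,\cdot\,\rangle_{\pi,[p]}$ is $C$-invariant, so it
vanishes on $\bar x$ by Lemma~\ref{l:borel}(3). The second term of $\bar x$ is
the product of $t_1-t_{h(1)+1}$ with an invariant class. It contributes zero by
Lemma~\ref{l:path}(3). The first term contributes $a$ by Lemma~\ref{l:path}(2).
\end{proof}

\begin{proposition}\label{p:lambda}
If $a=0$ and \eqref{e:wide} holds for a set $J$ of $p+1$ consecutive positions,
then $\lambda=0$.
\end{proposition}

\begin{proof}
Now $e_k=0$ for all positive $k\ne p$. By Newton's identities,
\[
P^1e_p=\sum_{j=0}^{p-1}(-1)^je_{p-1-j}\,\psi_{p+j}=\psi_{2p-1}=e_p\psi_{p-1}=0 .
\]
On the other hand, $P^1e_p=P^1(U\lambda)=U\lambda^p-U^2\lambda$. So
Lemma~\ref{l:borel}(3) applies to $\lambda^p$.

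Write $\lambda=\sum b_kt_k$ with $b_k\in\F_p$, so that $\lambda^p=\sum b_kt_k^p$.
Let $\pi=(k_0,\dots,k_p)$ be a path in $G_h$ with distinct vertices, and take
$L=[p+1]$. The associated functional is $C$-invariant. If $k\notin\pi$, then
$t_k$ is constant on $\Omega$, and $\langle t_k^p\rangle_{\pi,L}=0$ because
$\langle 1\rangle_{\pi,L}=0$. Lemma~\ref{l:path}(2) therefore gives
\[
0=\langle\bar\lambda^p\rangle_{\pi,L}
=\sum_{j=0}^p(-1)^j\binom pj b_{k_j}=b_{k_0}-b_{k_p}.
\]

By \eqref{e:wide}, the graph induced on $J$ has a Hamiltonian cycle: go up
through the positions of one parity and come down through the others. Deleting
any edge of this cycle leaves a path with $p$ edges joining the ends of the
deleted edge. So $b_k$ is constant on $J$. Since $n<2p$, every position
$k<\min J$ has $k+p\in J$, and every position $k>\max J$ has $k-p\in J$. Paths
through consecutive positions now show that $b_k$ is constant on $[n]$. Thus
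$\lambda$ is a multiple of $e_1=0$.
\end{proof}

For the last constraint we use the multiplicative norm of Steenrod and Evens
\cite{SE,Ev}. For a class $y\in H^*(Y;\F_p)$ of even degree, let
$N(y)\in H_C^*(Y;\F_p)$ be the pullback of the total power
$y^{\otimes p}\in H^*_C(Y^p;\F_p)$ along the equivariant map
\[
(1,\gamma,\dots,\gamma^{p-1})\colon Y\longrightarrow Y^p.
\]
The map $N$ is multiplicative and satisfies $N(\gamma y)=N(y)$. It is additive
modulo transfers from the trivial subgroup, and these transfers are annihilated
by $u$. If $y$ is the restriction of a class $t\in H_C^2(Y;\F_p)$ with zero
Bockstein, then
\begin{equation}\label{e:norm}
N(y)=t^p-u^{p-1}t .
\end{equation}

\begin{proposition}\label{p:norm}
If $h(1)<n$, then $a$ and $\lambda$ are not both zero.
\end{proposition}

\begin{proof}
Suppose that both vanish. Then $t_k^n=0$ in $A$ for all $k$, by
Proposition~\ref{p:deform}. Let $B=H_C^{\mathrm{even}}(Y;\F_p)[u^{-1}]$. The norm
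defines a ring homomorphism $N\colon H/pH\to B$. Its kernel contains
$[Z_1]-\gamma\cdot[Z_1]=[Z_1]-[Z_2]$, which is nonzero by
Corollary~\ref{c:classes}(2). By Poincar\'e duality in $H^*(X_h;\F_p)$, the
kernel contains all classes of the top degree $2d$.

By \eqref{e:norm}, we have $N(\bar t_k)=t_k(t_k^{p-1}-u^{p-1})$. The second
factor is a unit of $B$, because $t_k$ is nilpotent. It follows that every
monomial of degree $d$ in the $t_k$ vanishes in $B$. In particular
$f_0(t_1,\dots,t_n)=0$ in $B$, where $f_0$ is the polynomial of
Corollary~\ref{c:classes}(1).

Projection to the top row of the Serre spectral sequence gives an
$H^*(C;\F_p)$-linear map
\[
H_C^*(Y;\F_p)\longrightarrow H^{*-2d}(C;\F_p).
\]
It sends $f_0$ to $\pm1$. Hence $u^jf_0\ne0$ for all $j$, which is a
contradiction.
\end{proof}

\subsection{Proofs of the main statements}\label{ss:cor}

\begin{proof}[Proof of Theorem~\ref{B}]
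Suppose that $Y$ exists. Propositions~\ref{p:a} and~\ref{p:lambda} give $a=0$ and
$\lambda=0$. This contradicts Proposition~\ref{p:norm}.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{C}]
(1) Let $p\ge5$ be the largest prime less than $n$. By Bertrand's postulate there
is a prime strictly between $p$ and $2p-2$, so $n\le2p-3$. Take $J=[p+1]$.

(2) The number of connected Hessenberg functions on $[n]$ is the Catalan number
$\mathrm{Cat}_{n-1}$. For $1<c<n$, exactly $\mathrm{Cat}_{c-1}\mathrm{Cat}_{n-c}$
of them satisfy $h(c-1)=c$. Since $\mathrm{Cat}_k$ has order $4^kk^{-3/2}$, the
proportion which satisfy $h(c-1)=c$ for some $c\in[n/6,5n/6]$ is $O(n^{-1/2})$.
For all the other functions, \eqref{e:wide} holds for every interval
$J\subset[n/6,5n/6]$. By the prime number theorem, for large $n$ there is a prime
$p$ with $(n+3)/2\le p\le 3n/5$. An interval of $p+1$ integers then fits in
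$[n/6,5n/6]$. Only one function has $h(1)=n$.
\end{proof}

\begin{remark}
Theorem~\ref{B} depends only on the cohomology ring with its dot action, and
these are determined by the GKM graph. A smooth regular semisimple Lusztig
variety has the GKM graph of a Hessenberg variety. This was shown by Abreu and
Nigro in type $A$ \cite{AN2} and by Brosnan, Hong and Lee in all types
\cite{BHL}. Theorem~\ref{B} therefore also applies to the smooth Lusztig
varieties of type $A$ whose Hessenberg functions satisfy its hypotheses.
\end{remark}

\end{document}
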